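\documentclass[11pt,a4paper,reqno]{article}
\usepackage{amsfonts,amsmath,amssymb}

\renewcommand{\mod}{\textup{mod}\,}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\U}{\mathcal{U}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{rem}[thm]{Remark}
\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1.}\ }{\hfill$\Box$\par\bigskip}

\begin{document}

\title{Factorization ideals and projective dimension\\ over higher cluster-tilted algebras}
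\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Beaudet, Br\"ustle and Todorov detect the modules of infinite projective dimension over the endomorphism ring of a maximal $1$-orthogonal object by means of factorization ideals. We extend their theorem to all modules over $\End_\C(T)$, where $T$ is maximal $n$-orthogonal, $\Hom_\C(T[i],T)=0$ for $0<i<m$, and $2m>n$. We also compute the factorization ideal: it is the trace ideal of a syzygy. The bound is optimal, and for $2m\le n$ every bound quiver algebra occurs as $\End_\C(T)$. A second theorem treats arbitrary objects of $\C$ and rigid $T$, and leads to the solution of a conjecture of Lasnier.
\end{abstract}

\section{Introduction}

Cluster categories \cite{BMRRT} are the basic examples of triangulated categories $\C$ with a maximal $1$-orthogonal object $T$. In any such category, $\Hom_\C(T,-)$ identifies $\C/\add T[1]$ with $\mod\End_\C(T)$, and $\End_\C(T)$ has Gorenstein dimension at most one \cite{KR,KZ}. Beaudet, Br\"ustle and Todorov \cite{BBT} proved that for an indecomposable $M\notin\add T[1]$, the projective dimension of $\Hom_\C(T,M)$ is infinite if and only if a non-zero endomorphism of $T[1]$ factors through $M$.

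Higher cluster categories \cite{Ke1,Gu} contain maximal $n$-orthogonal objects, also called $(n+1)$-cluster-tilting objects. Their behaviour depends on their negative self-extensions. Following \cite{Las}, call $T$ {\em $m$-strong} if $\Hom_\C(T[i],T)=0$ for $0<i<m$; this is no condition for $m=1$. If $m\le n<2m$, then $\End_\C(T)$ has Gorenstein dimension at most $n+1-m$, by a theorem of Beligiannis \cite{Be2}. In contrast, Ladkani \cite{Lad} showed that for $m=1$ and $n\ge2$ every finite-dimensional algebra over an algebraically closed field occurs.

The criterion of \cite{BBT} has been extended in several ways. Lasnier \cite{Las} showed that for rigid $T$ the factorization ideal detects projective dimension at most one. He deduced the criterion for $m=n$ and for those $M$ which are cones of morphisms in $\add T$, and he stated a conjecture about the other objects. P.~Zhou and X.~Zhou \cite{ZZ} proved the criterion for Oppermann--Thomas cluster-tilting objects in $(d+2)$-angulated categories, where it applies to the modules in one $d$-cluster-tilting subcategory of the module category. They also record an extension, which they attribute to Liu and Xiu, to maximal rigid objects in $2$-Calabi--Yau categories. In this paper we determine the pairs $(n,m)$ for which the criterion extends to all modules, and those for which it extends to all objects.

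Throughout, $\C$ is a Krull--Schmidt triangulated category. We work with a subcategory $\T$ and the functor
\[ H=\Hom_\C(\T,-):\C\longrightarrow\mod\T .\]
For $\T=\add T$ this is $\Hom_\C(T,-):\C\to\mod\End_\C(T)$. Let $\T$ be maximal $n$-orthogonal and $1\le a\le n$. For each module $X$ there is, up to isomorphism, exactly one object $M$ without non-zero summands in $\T[a]$ such that $HM\cong X$ and
\[
\Hom_\C(\T[i],M)=0\quad(0<i<a),\qquad \Hom_\C(M,\T[j])=0\quad(a<j\le n).
\]
We call it the {\em $a$-lift} of $X$. The {\em factorization ideal} $I^a_M$ consists of the morphisms of $\T[a]$ which factor through $\add M$. By shifting, we view it as an ideal of $\T$.

Our first main theorem concerns all modules.

\begin{thm}\label{A}
Let $\T$ be maximal $n$-orthogonal and $m$-strong, where $m\le n<2m$, and let $n+1-m\le a\le m$. Let $X$ be any module in $\mod\T$ and $M$ its $a$-lift. Then $I_M^a$ is the trace ideal of the syzygy $\Omega^{a+1}X$, and
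\[ \pd X=\infty\quad\Longleftrightarrow\quad I^a_M\ne0 .\]
\end{thm}

For $n=m=a=1$ this is the theorem of \cite{BBT}, together with a formula for the ideal.

Our second main theorem concerns all objects, and assumes neither maximality nor strongness. Put
\[ \Z=\{Z\in\C\mid HZ=0\},\qquad \E=\{E\in\C\mid\Hom_\C(\Z,E)=0\},\]
and let $J_M$ be the ideal of those morphisms of $\Z$ which factor through $\add M$. In the situation of \cite{BBT} one has $\Z=\T[1]$, so $J_M$ is again the ideal used there. We write $\mathcal X*\mathcal Y$ for the class of objects $W$ admitting a triangle $X\to W\to Y\to X[1]$ with $X\in\mathcal X$ and $Y\in\mathcal Y$.

\begin{thm}\label{B}
Suppose that $\Hom_\C(\T,\T[1])=0$ and that $\T$ and $\Z$ are contravariantly finite.
\begin{enumerate}
\item[\rm(a)] $J_M=0$ if and only if $M$ is a direct summand of an object of $\T*\E$.
\item[\rm(b)] The implication $\pd HM=\infty\Rightarrow J_M\neq0$ holds for all $M\in\C$ if and only if every injective object of $\mod\T$ has finite projective dimension.
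\item[\rm(c)] The following are equivalent:
\begin{enumerate}
\item[\rm(i)] $\E\subseteq\T*\T[1]$ and $\T\subseteq\E[-1]*\E$.
\item[\rm(ii)] For every $M\in\C$ without non-zero summands in $\Z$ one has
\[\pd HM=\infty\quad\Longleftrightarrow\quad J_M\ne0,\]
and such an $M$ is determined by $HM$ up to isomorphism when $\pd HM$ is finite.
\end{enumerate}
\end{enumerate}
\end{thm}

The hypothesis holds for every rigid object of a Hom-finite category with a Serre functor, and for every maximal $n$-orthogonal subcategory. In the latter case, (i) says that $\T$ is $n$-strong. The same argument decides Lasnier's conjecture: it is true for maximal $n$-orthogonal subcategories and false in general, and Corollary \ref{conj} says exactly when it holds.

The last section shows that the numerical conditions cannot be relaxed.

\begin{thm}\label{Cthm}
Let $k$ be a field and $1\le m\le n$. Each of the following occurs for some $m$-strong maximal $n$-orthogonal object $T$ in a Hom-finite $(n+1)$-Calabi--Yau category over $k$.
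\begin{enumerate}
\item[\rm(a)] If $1\le a\le n$, and $a<n+1-m$ or $a>m$: a module of finite projective dimension has an $a$-lift $M$ with $I^a_M\neq0$.
\item[\rm(b)] If $m<n$: there are indecomposable objects $M,N$ with $\pd HM=2$, $\pd HN=\infty$ and $J_N\subseteq J_M$.
\item[\rm(c)] If $2m\le n$: $\End_\C(T)$ is any prescribed algebra $kQ/I$, with $Q$ a finite quiver and $I$ admissible.
\end{enumerate}
\end{thm}

In (b) the objects $M$ and $M\oplus N$ have the same ideal $J$. Thus for $m<n$ no condition on $J_M$, or on the ideals $I_M^1,\dots,I_M^n$ which it contains, decides the finiteness of $\pd HM$ for all objects without summands in $\Z$. Part (c) extends Ladkani's theorem and shows that the range in Beligiannis' theorem is optimal too.

\section{Preliminaries}

Subcategories are full and closed under isomorphisms, finite sums and summands.

\begin{defn}
A subcategory $\T$ is $n$-orthogonal if it is contravariantly finite and $\Hom_\C(\T,\T[i])=0$ for $1\le i\le n$. It is maximal $n$-orthogonal if it is functorially finite and
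\begin{align*}
\T&=\{X\mid \Hom_\C(\T,X[i])=0\text{ for }1\le i\le n\}\\
&=\{X\mid \Hom_\C(X,\T[i])=0\text{ for }1\le i\le n\}.
\end{align*}
\end{defn}

From now on $\T$ is at least $1$-orthogonal. The category $\mod\T$ of finitely presented contravariant functors on $\T$ is abelian and has projective covers. Its projective objects are the $HT$ with $T\in\T$, and $\Hom(HT,HM)=\Hom_\C(T,M)$ by Yoneda's lemma. Syzygies are taken in minimal projective resolutions. The {\em trace ideal} of a module $K$ consists of the morphisms $g$ of $\T$ such that $Hg$ factors through $\add K$. For $\T=\add T$ it is the sum of the images of all homomorphisms $K\to\End_\C(T)$.

We put $H_iM=H(M[-i])$ and $\T^{[p,q]}=\T[p]*\T[p+1]*\cdots*\T[q]$, which is zero for $p>q$. A morphism $g$ is a {\em ghost} if $Hg=0$. Starting from any object $M_0=M$, we form triangles
\begin{equation}\label{tower}
M_{i+1}\xrightarrow{\ u_i\ }T_i\xrightarrow{\ f_i\ }M_i\xrightarrow{\ w_i\ }M_{i+1}[1]\qquad(i\ge0)
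\end{equation}
in which $f_i$ is a minimal right $\T$-approximation. Then $M_{i+1}[1]\in\Z$, and every ghost starting in $M_i$ factors through $w_i$. In particular $\C=\T*\Z$.

If $\mathcal X,\mathcal Y$ are subcategories with $\Hom_\C(\mathcal X,\mathcal Y)=0$, then $\mathcal X*\mathcal Y$ is closed under summands \cite[Proposition 2.1]{IY}. Hence $\T^{[0,a]}$ is closed under summands when $\T$ is $a$-orthogonal. In that case, a triangle exhibiting $M\in\T*\T^{[1,a]}$ begins with a right $\T$-approximation. It follows that $M\in\T^{[0,a]}$ implies $M_i\in\T^{[0,a-i]}$.

The results of this section are variants of known ones; see \cite[Theorem 3.1, Proposition 6.2]{IY}, \cite{Be1,Be2}, and \cite{Mo} for a dg version. We prove them in the form we need.

\begin{lem}\label{max}
Let $\T$ be maximal $n$-orthogonal and $0\le a\le n$.
\begin{enumerate}
\item[\rm(a)] If $H(M[t])=0$ for $1\le t\le n-a$, then $M\in\T^{[0,a]}$. In particular $\C=\T^{[0,n]}$ and $\Z=\T^{[1,n]}$.
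\item[\rm(b)] $M\in\T^{[0,a]}$ if and only if $\Hom_\C(M,\T[j])=0$ for $a<j\le n$.
\end{enumerate}
\end{lem}

\begin{pf}
(a) We have $H(M_{i+1}[1])=0$, and $H(M_i[t-1])\to H(M_{i+1}[t])$ is surjective for $2\le t\le n$. By induction on $i\le a$ we get $H(M_i[t])=0$ for $1\le t\le n-a+i$. Thus $M_a\in\T$.

(b) Necessity follows from orthogonality. Conversely, take a triangle $A\to M\to A'\to A[1]$ with $A\in\T^{[0,a]}$ and $A'\in\T^{[a+1,n]}$. The second morphism vanishes, so $M$ is a summand of $A$.
\end{pf}

\begin{lem}\label{full}
Let $\T$ be $a$-orthogonal, $M\in\T^{[0,a]}$, and $H_iL=0$ for $0<i<a$. Then $\Hom_\C(M,L)\to\Hom(HM,HL)$ is surjective, and its kernel consists of the morphisms factoring through $\T[a]$.
\end{lem}

\begin{pf}
By assumption $\Hom_\C(\T^{[1,a-1]},L)=0$. Given $\varphi:HM\to HL$, write $\varphi\circ Hf_0=Hg$ with $g:T_0\to L$. The ghost $gu_0$ factors through $M_2[1]\in\T^{[1,a-1]}$, so it is zero. Hence $g=hf_0$ for some $h$, and $Hh=\varphi$.

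A ghost $M\to L$ factors through $M_1[1]\in\T^{[1,a-1]}*\T[a]$, and therefore through $\T[a]$. The converse holds as $\T[a]\subseteq\Z$.
\end{pf}

\begin{defn}
Let $\T$ be $a$-orthogonal. An $a$-lift of $X\in\mod\T$ is an object $M\in\T^{[0,a]}$ without non-zero summands in $\T[a]$ such that $HM\cong X$ and $H_iM=0$ for $0<i<a$.
\end{defn}

By Lemma \ref{max}(b), this agrees with the definition in the introduction.

\begin{prop}\label{lift}
If $\T$ is $a$-orthogonal, then every module has an $a$-lift, and it is unique up to isomorphism. An $a$-lift has no non-zero summand in $\Z$.
\end{prop}

\begin{pf}
Let $L_1$ be the cone of a morphism of $\T$ presenting $X$, so that $HL_1\cong X$. Given $L_i\in\T^{[0,i]}$ with $i<a$, let $L_{i+1}\in\T^{[0,i+1]}$ be the cone of a right $\T[i]$-approximation of $L_i$. Orthogonality gives $H_tL_{i+1}\cong H_tL_i$ for $0\le t<i$, and $H_iL_{i+1}=0$. Removing from $L_a$ its summands in $\T[a]$, we obtain an $a$-lift.

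If $M$ and $M'$ are $a$-lifts of $X$, Lemma \ref{full} gives morphisms between them which are mutually inverse modulo morphisms factoring through $\T[a]$. Such endomorphisms of $M$ and $M'$ are radical, so $M\cong M'$. Finally, a summand of $M$ in $\Z$ is an $a$-lift of $0$, hence zero.
\end{pf}

Suppose that $\Z$ is contravariantly finite. Being closed under extensions, it then satisfies $\C=\Z*\E$, by the triangulated Wakamatsu lemma \cite[Proposition 2.3]{IY}. There are two main examples. If $\T$ is maximal $n$-orthogonal, then $\C=\Z*\T[n+1]$ by Lemma \ref{max}, and $\Hom_\C(\Z,\T[n+1])=0$. So $\Z$ is contravariantly finite and $\E=\T[n+1]$. If $\C$ is Hom-finite with Serre functor $\mathbb S$ and $\T$ is functorially finite, then $\Z=\{Z\mid\Hom_\C(Z,\mathbb S\T)=0\}$. The dual of (\ref{tower}) for $\mathbb S\T$ shows that $\Z$ is contravariantly finite and $\E=\mathbb S\T$.

\begin{lem}\label{inj}
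Let $\Z$ be contravariantly finite and $E\in\E$. Then $H_1E=0$, every ghost ending in $E$ is zero, and $HE$ is injective in $\mod\T$. Every $M\in\C$ admits a morphism $e$ to an object of $\E$ such that $He$ is a monomorphism.
\end{lem}

\begin{pf}
The first two claims hold because $\T[1]\subseteq\Z$ and ghosts factor through $\Z$. The last one follows from $\C=\Z*\E$.

Let $X$ be the cokernel of $Hd$ for a morphism $d:T'\to T''$ of $\T$, and let $L=\cone(d)$. A homomorphism from the image of $Hd$ to $HE$ is given by some $g:T'\to E$ such that $Hg$ vanishes on $\ker Hd$. Then the composite $L[-1]\to T'\to E$ is a ghost, hence zero, and $g$ factors through $d$. This shows that $\Ext^1(X,HE)=0$.
\end{pf}

\section{Proofs of the main theorems}

The first two subsections prove Theorem \ref{A}, and the last two prove Theorem \ref{B}.

\subsection{The ideal $I^a_M$ is generated by a differential of the minimal projective resolution.}

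The following computation refines the arguments of \cite{BBT,Las,ZZ}.

\begin{prop}\label{ideal}
Let $\T$ be $a$-orthogonal and $a$-strong, and let $M$ be the $a$-lift of $X$. Then $I^a_M$ is the ideal of $\T$ generated by the differential from degree $a+1$ to degree $a$ in the minimal projective resolution of $X$. In particular, $I_M^a=0$ if and only if $\pd X\le a$.
\end{prop}

\begin{pf}
In (\ref{tower}) we have $M_a\in\T$, so we may take $T_a=M_a$. Composing shifts of $w_0,\dots,w_{a-1}$ gives a morphism
\[ v:M[-a]\longrightarrow T_a .\]
Let $K$ be the image of $Hv$.

{\bf Step 1:} $K=\Omega^{a+1}X$. For $0<t<a$ we have $H_tT_i=0$, so $H_{t+1}M_i\to H_tM_{i+1}$ is surjective. Hence $H_{i+1}M\to H_1M_i$ is surjective for $0\le i<a$. It follows that $H_1M_i=0$ for $i\le a-2$, and that $K$ is the image of $H_1M_{a-1}\to HT_a$. Applying $H$ to (\ref{tower}) and splicing, we obtain an exact sequence
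\begin{equation}\label{res}
0\to K\to HT_a\to HT_{a-1}\to\cdots\to HT_0\to X\to0 .
\end{equation}
For $i<a$ the map $Hf_i$ is a projective cover, since $f_i$ is minimal. If $HT_a$ were not a projective cover of its image, then $K$ would contain $HT'$ for a non-zero summand $T'$ of $T_a$. The inclusion $T'\to T_a$ would then factor through $v$, and $T'[a]$ would be a summand of $M$. This is excluded, so (\ref{res}) is minimal.

{\bf Step 2:} Every morphism $M[-a]\to T'$ with $T'\in\T$ factors through $v$. Indeed, for $0\le i<a$ a morphism $M_i\to T'[a-i]$ vanishes on $T_i$ by orthogonality. So it factors through $w_i$, and the claim follows by induction.

By Step 2, the elements of $I^a_M$ are the finite sums of composites
\[ T''\xrightarrow{\ \alpha\ }M[-a]\xrightarrow{\ v\ }T_a\xrightarrow{\ g\ }T'\qquad(T',T''\in\T).\]
The morphisms $v\alpha$ are exactly those morphisms $T''\to T_a$ which send $HT''$ into $K$. By Step 1, these are the ones factoring through the next differential of the minimal resolution.
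\end{pf}

\subsection{For $n+1-m\le a\le m$, the ideal $I^a_M$ is a trace ideal and detects infinite projective dimension.}

\begin{pf}[Proof of Theorem \ref{A}]
Since $a\le m$, Proposition \ref{ideal} applies, and we keep its notation. We claim:
\begin{equation}\label{ext}
\text{every homomorphism $\varphi:K\to HT'$ with $T'\in\T$ extends to $HT_a$.}
\end{equation}
Put $b=n+1-a$ and $N=M[-a]$. For $1\le t\le n-b=a-1$ we have $H(N[t])=H_{a-t}M=0$. So $N\in\T^{[0,b]}$ by Lemma \ref{max}(a). Since $b\le m$, we also have $H_iT'=0$ for $0<i<b$. By Lemma \ref{full}, applied with $b$ in place of $a$, the composite $HN\to K\to HT'$ equals $Hh$ for some $h:N\to T'$. By Step 2 above, $h=gv$ for some $g:T_a\to T'$. Then $Hg$ extends $\varphi$, which proves (\ref{ext}).

We have seen that $I^a_M$ consists of the sums of composites $HT''\to K\to HT'$ whose second map extends to $HT_a$. By (\ref{ext}), it is the whole trace ideal of $K=\Omega^{a+1}X$.

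Moreover, $K$ has no non-zero projective summand. Such a summand would be a summand of $HT_a$ by (\ref{ext}), contradicting the minimality of (\ref{res}). This holds for every module $X$, so no module has projective dimension $a+1$. Passing to syzygies, we see that every finite projective dimension is at most $a$. Proposition \ref{ideal} now shows that $I_M^a=0$ if and only if $\pd X$ is finite.
\end{pf}

\begin{rem}\rm
Consider the situation of \cite{ZZ}, in a $(d+2)$-angulated category which is a $[d]$-stable $d$-cluster-tilting subcategory of $\C$. Then $\T$ is $d$-orthogonal and $d$-strong, the objects treated there are $d$-lifts, and the endomorphism algebra has Gorenstein dimension at most $d$ (see \cite[Section 2]{ZZ}). So Proposition \ref{ideal} extends their criterion to every module. We do not treat $(d+2)$-angulated categories without such an embedding.
\end{rem}

\subsection{The ideal $J_M$ vanishes only on summands of extensions of injectives by projectives.}

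\begin{pf}[Proof of Theorem \ref{B}(a) and (b)]
(a) Let $T'\to W\to E\to T'[1]$ be a triangle with $T'\in\T$ and $E\in\E$. Every morphism from $\Z$ to $W$ factors through $T'$, and $\Hom_\C(T',\Z)=0$. Hence $J_W=0$, and the same holds for the summands of $W$.

Conversely, suppose that $J_M=0$. Choose a triangle $Z\xrightarrow{z}M\to E\to Z[1]$ with $Z\in\Z$ and $E\in\E$. Since $w_0z$ belongs to $J_M$, it is zero, and $z=f_0y$ for some $y:Z\to T_0$. Write $z$ as the composite
\[ Z\xrightarrow{\ \binom{y}{z}\ }T_0\oplus M\xrightarrow{\ (0\ 1)\ }M .\]
An automorphism of $T_0\oplus M$ transforms the first morphism into $\binom y0$, so its cone is $\cone(y)\oplus M$. The cone of the second is $T_0[1]$. The octahedral axiom yields the required triangle
\begin{equation}\label{oct}
T_0\longrightarrow\cone(y)\oplus M\longrightarrow E\longrightarrow T_0[1].
\end{equation}

(b) Suppose that $J_M=0$. As $H_1E=0=H(T_0[1])$, the triangle (\ref{oct}) gives an exact sequence
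\[ 0\to HT_0\to H(\cone(y))\oplus HM\to HE\to0 .\]
The module $HE$ is injective by Lemma \ref{inj}. If its projective dimension is finite, then so is that of $HM$.

Conversely, $J_E=0$ for every $E\in\E$, so the implication in (b) forces $\pd HE<\infty$. By Proposition \ref{lift} and Lemma \ref{inj}, every injective module is a summand of some $HE$.
\end{pf}

\begin{cor}\label{half}
Let $\T$ be maximal $n$-orthogonal and $m$-strong with $m\le n<2m$. Then $J_M\neq0$ for every object $M$ with $\pd HM=\infty$.
\end{cor}

\begin{pf}
Put $a=n+1-m$ and let $E\in\E=\T[n+1]$. Then $\Hom_\C(\T[i],E)=0$ for $1\le i\le n$, and strongness gives $\Hom_\C(E,\T[j])=0$ for $a<j\le n$. So $E$ is an $a$-lift with $I^a_E=0$. Hence $\pd HE\le a$, and Theorem \ref{B}(b) applies.
\end{pf}

Property (\ref{ext}) says that projective modules have injective dimension at most $a$. Together with the last proof, this recovers the Gorenstein theorem of \cite{Be2}, which we have not used.

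\subsection{Under condition (i), the ideal $J_M$ vanishes whenever $HM$ has finite projective dimension.}

Here $M$ is understood to have no summands in $\Z$. We state the key step so that it also applies to Lasnier's conjecture.

\begin{lem}\label{split}
Let $\U\subseteq\Z$ be a subcategory such that $\U[-1]\subseteq\T*\U$ and every ghost from $\U[-1]$ to $\T$ is zero. Let $M\in\T*\U$ have no non-zero summand in $\U$, and suppose that $\pd HM\le1$. Then $M\in\T*\T[1]$, and every composite $U\to M\to U'$ with $U,U'\in\U$ is zero.
\end{lem}

\begin{pf}
Choose triangles
\[ V\xrightarrow{u}T^0\to M\to V[1],\qquad V'\xrightarrow{u'}T'\xrightarrow{f}V\to V'[1] \]
with $T^0,T'\in\T$ and $V,V'\in\U[-1]$. The maps $HT^0\to HM$ and $Hf$ are surjective. Since $\pd HM\le 1$, the image of $Hu$ is projective. Thus $Hu=Hd\circ\varphi$, where $d:T^1\to T^0$ is a morphism of $\T$, the map $Hd$ is injective, and $\varphi:HV\to HT^1$ is surjective.

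Write $\varphi\circ Hf=Hg$. Then $g:T'\to T^1$ is a split epimorphism. The ghost $gu'$ vanishes, so $g=rf$ for some $r:V\to T^1$. This $r$ is a split epimorphism with $Hr=\varphi$. The ghost $u-dr$ vanishes as well. Hence $V\cong T^1\oplus V''$ with $u=(d\ \ 0)$, and $M\cong\cone(d)\oplus V''[1]$. Since $V''[1]\in\U$, we get $V''=0$, and there is a triangle
\[ T^1\xrightarrow{d}T^0\to M\xrightarrow{w}T^1[1].\]
Every morphism $M\to U'$ factors through $w$. For $\alpha:U\to M$, the morphism $(w\alpha)[-1]:U[-1]\to T^1$ is annihilated by $d$. As $Hd$ is injective, it is a ghost, and so $w\alpha=0$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{B}(c)]
Assume (i). Each $E\in\E$ is the cone of a morphism of $\T$ and satisfies $H_1E=0$, so $\pd HE\le1$. By (b), $\pd HM=\infty$ implies $J_M\ne0$.

Each $T'\in\T$ lies in a triangle $E^1[-1]\to T'\to E^0\to E^1$ with $E^0,E^1\in\E$. This has two consequences. First, $0\to HT'\to HE^0\to HE^1\to0$ is exact. So projective modules have injective dimension at most one, and every finite projective dimension is at most one. Second, let $V\in\Z[-1]$. A ghost $V\to T'$ becomes zero in $E^0$ by Lemma \ref{inj}, so it factors through $E^1[-1]$, and therefore it vanishes.

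Now let $M$ have no non-zero summand in $\Z$, and let $\pd HM$ be finite. Lemma \ref{split} with $\U=\Z$ shows that $J_M=0$ and that $M$ is the $1$-lift of $HM$. With Proposition \ref{lift}, this proves (ii).

Assume (ii). An object $E\in\E$ has no non-zero summand in $\Z$ and satisfies $J_E=0$. Hence $\pd HE$ is finite, and $E$ is isomorphic to the $1$-lift of $HE$. Thus $E\in\T*\T[1]$.

Let $T'\in\T$. By Lemma \ref{inj} there are morphisms $e:T'\to E^0$ and $\cone(e)\to E^1$, with $E^0,E^1\in\E$, which $H$ sends to monomorphisms. Let $L[1]$ be the cone of the composite $E^0\to E^1$. Since $H_1E^1=0$, we have $HL\cong HT'$. By (ii), removing from $L$ its summands in $\Z$ leaves $T'$. Finally, $\E[-1]*\E$ contains $L$, and it is closed under summands because $\E[-1]\subseteq\Z$. Thus $T'\in\E[-1]*\E$.
\end{pf}

\begin{rem}\rm
Let $\T$ be maximal $n$-orthogonal. By Lemma \ref{max}(b), the inclusion $\T[n+1]\subseteq\T*\T[1]$ means that $\T$ is $n$-strong. In that case $\T[-n]\subseteq\T*\T[1]$ by Lemma \ref{max}(a). So (i) holds if and only if $\T$ is $n$-strong.

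Condition (i) also holds for a maximal rigid object $T$ in a Hom-finite $2$-Calabi--Yau category over an algebraically closed field. There $\E=\T[2]$, and every rigid object lies in $\T*\T[1]$ by \cite{ZhZ}; apply this to $T[2]$ and $T[-1]$.
\end{rem}

We now turn to the conjecture at the end of \cite{Las}, where our $n$ is written $n-1$. Let $n\ge2$, let $\T$ be $n$-orthogonal and $n$-strong, and put $\U=\T^{[1,n]}$. The conjecture asserts:

\begin{quote}
(L) If $M\in\T^{[0,n]}$ has no non-zero summand in $\U$, then $\pd HM\le n$ if and only if all composites $U\to M\to U'$ with $U,U'\in\U$ vanish.
\end{quote}

\begin{cor}\label{conj}
Statement {\rm(L)} holds for $\T$ if and only if no module in $\mod\T$ has projective dimension $2$. In particular, it holds when $\T$ is maximal $n$-orthogonal. It fails for $\T=\add B$ in $D^b(\mod B)$ when $B$ is a finite-dimensional algebra of global dimension $2$.
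\end{cor}

\begin{pf}
If $\pd X=2$, then the $1$-lift $M$ of $X$ has no non-zero summand in $\U$, and $I_M^1\neq0$ by Proposition \ref{ideal}. So (L) fails.

Suppose that no module has projective dimension $2$. Then $\pd HM\le n$ implies $\pd HM\le1$. A ghost from $\U[-1]=\T^{[0,n-1]}$ to $\T$ factors through $\T^{[1,n-1]}$, so it is zero by strongness. Lemma \ref{split} gives the ``only if'' part of (L).

The ``if'' part is proved in \cite{Las}, and can be seen as follows. Let $\alpha:T'[i]\to M$ with $T'\in\T$ and $0<i<n$. By assumption $w_0\alpha=0$, so $\alpha$ factors through $T_0$ and is zero. Thus $M$ is an $n$-lift with $I^n_M=0$, and $\pd HM\le n$ by Proposition \ref{ideal}.

If $\T$ is maximal $n$-orthogonal, then the proof of Theorem \ref{A} with $m=n$ and $a=1$ excludes projective dimension $2$.
\end{pf}

\section{Type $A$ and Calabi--Yau completions}

This section proves Theorem \ref{Cthm}. Complexes are graded homologically, and $h_i$ denotes homology.

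\subsection{Type $A$}

Let $B$ be a gentle $k$-algebra whose quiver is a tree. It is derived equivalent to a path algebra of type $A$ by \cite{AH}. Let $\nu$ be the Serre functor of $D^b(\mod B)$ and put $F=\nu^{-1}[n+1]$. The higher cluster category $\C=D^b(\mod B)/F$ is a Hom-finite Krull--Schmidt $(n+1)$-Calabi--Yau triangulated category. The projection $\pi:D^b(\mod B)\to\C$ is a faithful triangle functor preserving indecomposability \cite{Ke1,BMRRT}.

Assume that $B$ has global dimension at most $n+1$ and that $h_0(F^pB)=0$ for large $p$. Then $\add\{F^pB\mid p\in\mathbb Z\}$ is maximal $n$-orthogonal in $D^b(\mod B)$ by \cite[Theorem 1.23]{Iy}. Hence $T=\pi B$ is maximal $n$-orthogonal in $\C$.

If a $B$-module $X$ has injective dimension at most $s$, then $FX$ has homology in degrees $\ge n+1-s$. In particular, $F$ does not decrease the lowest degree in which a complex has homology. For a complex $Y$ of projective modules in degrees $0,\dots,n$ we have
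\begin{equation}\label{orbit}
H_i(\pi Y)=\bigoplus_{p\ge0}h_i(F^pY)\qquad(i\ge0).
\end{equation}
Indeed, the terms with $p=-q<0$ vanish, since for $j\le n$ the space $\Hom(F^qB[i],B[j])$ is dual to $h_j(F^{q-1}B[n+1+i])=0$.

We write $S_x$, $P_x$ and $Q_x$ for the simple, the projective and the injective module at a vertex $x$. The paths starting in $x$ give a basis of $P_x$.

\medskip
\begin{pf}[Proof of Theorem \ref{Cthm}(a)]
Put $r=n+1-m$. Let $B$ be given by the quiver $0\to1\to\cdots\to r$, with all paths of length two equal to zero. Its global dimension is $r\le n$, so $F^pB$ has homology in degrees $\ge m$ for $p\ge1$. By (\ref{orbit}), $T$ is $m$-strong and $\End_\C(T)=B$. Thus every module has finite projective dimension, and it suffices to find an $a$-lift with non-zero factorization ideal.

{\bf Case 1:} $a<r$. Let $Y=(P_a\to\cdots\to P_0)$ be the truncated minimal resolution of $S_0$. It is indecomposable. Its terms $P_i=Q_{i+1}$ are injective, so $F^pY$ has homology in degrees $\ge n+1$ for $p\ge1$. By (\ref{orbit}), $\pi Y$ is the $a$-lift of $S_0$. The non-zero morphism $P_{a+1}[a]\to P_a[a]$ factors through $Y$, so $I^a_{\pi Y}\ne0$.

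{\bf Case 2:} $a>m$. Then $b=n+1-a<r$, and Case 1 gives a $b$-lift $M$ with $I^b_M\neq0$. Since $B\cong B^{\rm op}$, the functor $\RHom_B(-,B)$ gives a duality of $D^b(\mod B)$. It fixes $\add B$ and inverts $[1]$ and $F$, so it induces a duality $\delta$ of $\C$. For $M'=(\delta M)[n+1]$ we have
\begin{align*}
\Hom_\C(T[i],M')&\cong\Hom_\C(M,T[n+1-i]),\\
\Hom_\C(M',T[j])&\cong\Hom_\C(T[n+1-j],M).
\end{align*}
The functor $\delta(-)[n+1]$ takes $\T[b]$ to $\T[a]$. Hence $M'$ is an $a$-lift and $I^a_{M'}\neq0$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{Cthm}(b)]
It suffices to treat $m=n-1$, where $n\ge2$. Let $B$ be given by the quiver
\[
\begin{array}{ccccccccccc}
 & & z&\longrightarrow& y\\
 & & & &\downarrow\\
0&\longrightarrow&1&\longrightarrow&2&\longrightarrow&3&\longrightarrow&\cdots&\longrightarrow&n+1
\end{array}
\]
with all paths of length two equal to zero, except for $y\to2\to3$. This algebra is gentle of global dimension $n+1$.

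The only indecomposable projectives which are not injective are $P_1$, $P_2$ and $P_{n+1}$. For $i=1,2$ there is an injective resolution
\[0\to P_i\to Q_{i+1}\to Q_y\to Q_z\to0 .\]
Applying $\nu$ to the resolution $P_{n+1}\to\cdots\to P_0$ of $S_0$ gives the injective resolution $Q_{n+1}\to\cdots\to Q_0$ of $P_{n+1}=S_{n+1}$. Hence $FP_{n+1}=S_0=Q_0$ and $F^2P_{n+1}=P_0[n+1]$. So, apart from the summand $S_0$ of $FB$, the complexes $F^pB$ with $p\ge1$ have homology in degrees $\ge n-1$. Therefore $T$ is maximal $n$-orthogonal and $(n-1)$-strong.

We also write $S_x$ for the simple $\End_\C(T)$-modules. By (\ref{orbit}) we have $H(\pi P_x)=P_x$ for $x\ne n+1$, while $H(\pi P_{n+1})$ has length two, with top $S_{n+1}$ and socle $S_0$. Thus $\Omega$ permutes $S_0,\dots,S_{n+1}$ cyclically, and $\pd S_0=\infty$. The resolution $0\to P_2\to P_y\to P_z\to S_z\to0$ shows that $\pd S_z=2$.

Consider the following complexes in degrees $2,1,0$:
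\[
Y=(P_2\to P_y\oplus P_1\to P_z),\qquad Y'=(P_2\to P_y\oplus P_1\to P_z\oplus P_0).
\]
The non-zero components are the maps $P_2\to P_y\to P_z$ and $P_2\to P_1$ given by the arrows, and in $Y'$ also $P_1\to P_0$. There are no non-zero maps between distinct summands in the same degree. So all chain endomorphisms of $Y$ and $Y'$ are scalars, and $M=\pi Y$ and $N=\pi Y'$ are indecomposable. We have $HM=S_z$ and $HN=S_z\oplus S_0$.

Finally, there is a triangle $\pi P_0\to N\to M\to\pi P_0[1]$. It shows that every morphism from $N$ to $\Z$ factors through $M$. Hence $J_N\subseteq J_M$.
\end{pf}

\subsection{Calabi--Yau completions}

Ladkani \cite{Lad} applies a Calabi--Yau completion to a dg algebra built from generators and relations. We follow his idea, using a longer piece of a free resolution. Two results are needed.

Let $R$ be a homologically smooth dg algebra, and let $\theta$ be a cofibrant model of the bimodule $\RHom_{R^e}(R,R^e)[n+1]$. Then the tensor algebra $\Pi=\bigoplus_{p\ge0}\theta^{\otimes_Rp}$ is homologically smooth and bimodule $(n+2)$-Calabi--Yau \cite[Theorem 4.8]{Ke2}.

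Suppose in addition that $h_i\Pi=0$ for $i<0$ and that $h_0\Pi$ is finite-dimensional. Then $\C=\operatorname{per}\Pi/D_{\rm fd}(\Pi)$ is Hom-finite, Krull--Schmidt and $(n+1)$-Calabi--Yau. The image $T$ of $\Pi$ is maximal $n$-orthogonal, $\End_\C(T)\cong h_0\Pi$, and $\Hom_\C(T[i],T)\cong h_i\Pi$ for $0\le i\le n$. See \cite[\S2]{Am}, \cite[\S2]{Gu} and \cite[\S2.2]{Lad}.

\medskip
\begin{pf}[Proof of Theorem \ref{Cthm}(c)]
Write $\Lambda=kQ/I=S\oplus\mathfrak r$, where $S$ is spanned by the vertices and $\mathfrak r$ is the radical. The bar-cobar construction over $S$ gives a quasi-isomorphism $R'\to\Lambda$. Here $R'$ is the tensor algebra over $S$ on $\bigoplus_{p\ge1}V_p$, and $V_p=\mathfrak r^{\otimes_Sp}$ is placed in degree $p-1$. The differential maps $V_p$ into $V_{p-1}\oplus\bigoplus_{0<q<p}V_q\otimes_SV_{p-q}$, where $V_0=0$.

Let $R$ be the dg subalgebra generated over $S$ by the finite-dimensional space $V=V_1\oplus\cdots\oplus V_{m+1}$. It agrees with $R'$ in degrees at most $m$. Hence
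\[ h_0R\cong\Lambda,\qquad h_iR=0\quad(0<i<m).\]
The kernel of the multiplication $R\otimes_SR\to R$ is $R\otimes_SV\otimes_SR$ as a graded bimodule. It has a finite filtration by dg bimodules with quotients $R\otimes_SV_p\otimes_SR$. So $R$ is a finite iterated extension of objects of $\add R^e[j]$ with $0\le j\le m+1$. In particular $R$ is homologically smooth, and $\theta$ can be chosen concentrated in degrees $\ge(n+1)-(m+1)=n-m$.

Since $n-m\ge m$, the inclusion $R\to\Pi$ induces isomorphisms $h_iR\cong h_i\Pi$ for all $i<m$. Thus $T$ is $m$-strong and $\End_\C(T)\cong\Lambda$.
\end{pf}

\begin{rem}\rm
Let $2m\le n$ and take $\Lambda=k[x,y]/(x,y)^2$. Then $M=T[n+1]$ satisfies $J_M=0$, while the injective module $HM$ has infinite projective dimension. So the bound in Corollary \ref{half} is optimal as well.

A recent preprint \cite{OA} constructs a finite-dimensional complex algebra of infinite little finitistic dimension. Granting that result, which is not used elsewhere in this paper, the finitistic dimension of $\End_\C(T)$ can be infinite whenever $2m\le n$. For $2m>n$ it is at most $n+1-m$.
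\end{rem}

\begin{thebibliography}{BMRRT}
\bibitem[Am]{Am} C.~Amiot, Cluster categories for algebras of global dimension 2 and quivers with potential, Ann. Inst. Fourier 59 (2009).
\bibitem[AH]{AH} I.~Assem and D.~Happel, Generalized tilted algebras of type $A_n$, Comm. Algebra 9 (1981).
\bibitem[BBT]{BBT} L.~Beaudet, T.~Br\"ustle and G.~Todorov, Projective dimension of modules over cluster-tilted algebras, arXiv:1111.2013.
\bibitem[Be1]{Be1} A.~Beligiannis, Rigid objects, triangulated subfactors and abelian localizations, Math. Z. 274 (2013).
\bibitem[Be2]{Be2} A.~Beligiannis, Relative homology, higher cluster-tilting theory and categorified Auslander--Iyama correspondence, J. Algebra 444 (2015).
\bibitem[BMRRT]{BMRRT} A.~Buan, B.~Marsh, M.~Reineke, I.~Reiten and G.~Todorov, Tilting theory and cluster combinatorics, Adv. Math. 204 (2006).
\bibitem[Gu]{Gu} L.~Guo, Cluster tilting objects in generalized higher cluster categories, J. Pure Appl. Algebra 215 (2011).
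\bibitem[Iy]{Iy} O.~Iyama, Cluster tilting for higher Auslander algebras, Adv. Math. 226 (2011).
\bibitem[IY]{IY} O.~Iyama and Y.~Yoshino, Mutation in triangulated categories and rigid Cohen--Macaulay modules, Invent. Math. 172 (2008).
\bibitem[Ke1]{Ke1} B.~Keller, On triangulated orbit categories, Doc. Math. 10 (2005).
\bibitem[Ke2]{Ke2} B.~Keller, Deformed Calabi--Yau completions, J. Reine Angew. Math. 654 (2011), and its erratum.
\bibitem[KR]{KR} B.~Keller and I.~Reiten, Cluster-tilted algebras are Gorenstein and stably Calabi--Yau, Adv. Math. 211 (2007).
\bibitem[KZ]{KZ} S.~Koenig and B.~Zhu, From triangulated categories to abelian categories: cluster tilting in a general framework, Math. Z. 258 (2008).
\bibitem[Lad]{Lad} S.~Ladkani, Finite-dimensional algebras are $(m>2)$-Calabi--Yau-tilted, arXiv:1603.09709.
\bibitem[Las]{Las} A.~Lasnier, Projective dimensions in cluster-tilted categories, arXiv:1111.3077.
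\bibitem[Mo]{Mo} N.~Mochizuki, Extended module categories in higher cluster tilting theory, arXiv:2605.24607.
\bibitem[OA]{OA} OpenAI, An algebra of infinite little finitistic dimension, preprint (2026), github.com/openai/math.
\bibitem[ZZ]{ZZ} P.~Zhou and X.~Zhou, Modules of infinite projective dimension, arXiv:1911.04260.
\bibitem[ZhZ]{ZhZ} Y.~Zhou and B.~Zhu, Maximal rigid subcategories in 2-Calabi--Yau triangulated categories, J. Algebra 348 (2011).
\end{thebibliography}

\end{document}
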